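\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\epsilon}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\rec}{\mathrm{rec}}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Besov Reconstruction in the Full Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reconstruction of germs of distributions on $\R^d$ in the Besov sense, for all $0<p,q\le\infty$ and $\gamma\in\R$. Let $\sigma=d(1/p-1)_+$. For $\gamma\ne\sigma$ we prove that a germ has a reconstruction of order $\gamma$ if and only if it satisfies a coherence condition of order $\gamma$. No homogeneity is assumed, and the reconstruction is unique exactly when $\gamma>\sigma$. For $p<1$ and $\gamma<\sigma$, a range excluded from earlier results, the reconstruction is obtained by subtracting Dirac masses, and there is no bounded linear reconstruction map. At $\gamma=\sigma$ the equivalence fails, and we determine all the weights with which a reconstruction bound holds. In particular, the loss $|\log\lambda|^{1+\e}$ in the theorem of Broux and Lee can be reduced to $|\log\lambda|$ if and only if $q>1$.
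\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and Background}

A germ assigns to each point $x\in\R^d$ a distribution $F_x$, which is meant to describe an unknown distribution near $x$. A reconstruction theorem says that, if neighbouring descriptions agree well enough, then they can be glued. The first such theorem is due to Hairer \cite{Hai} and underlies the theory of regularity structures. Caravenna and Zambotti \cite{CZ} turned it into a statement about germs alone. In the H\"older scale they found a condition, \emph{coherence}, which is both sufficient and necessary, except at the exponent $\gamma=0$, where one logarithm is lost.

Less is known in the Besov scale, where the error is measured in $L^p$ with respect to the base point and in $\ell^q$ with respect to the scale. Within regularity structures, Besov versions were obtained in \cite{HL,LPT,ST}. For general germs, Broux and Lee \cite{BL} proved a reconstruction theorem for $p,q\ge1$ under assumptions of coherence and homogeneity, with a loss $|\log\lambda|^{1+\e}$ when $\gamma=0$ and $q<\infty$. They left open what the optimal coherence condition is, and whether there is a converse \cite[Remarks 3.3 and 3.6]{BL}. Independently, Zorin-Kranich \cite{ZK} proved a theorem which needs no homogeneity and allows exponents below $1$. For $p<1$ it requires $\gamma>d(1/p-1)$, in agreement with the Besov sewing lemma of Friz and Seeger \cite{FS}. Whether this restriction is necessary is left open in \cite[Section 1]{ZK}.

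This paper answers these questions. The critical exponent is
\[
\sigma=d\,(1/p-1)_+ .
\]
Theorem \ref{thm:main} states that, for all $0<p,q\le\infty$ and on \emph{both} sides of $\sigma$, a suitable notion of coherence is equivalent to the existence of a reconstruction. Thus $\sigma$ is a threshold for uniqueness, and existence fails only at $\sigma$ itself. There, Theorem \ref{thm:crit} identifies the loss exactly. Theorem \ref{thm:lin} shows that for $p<1$ and $\gamma<\sigma$ every bounded reconstruction map is nonlinear.

The main new step is the following. Gluing the germ at successive dyadic scales produces a series, which may diverge when $\gamma<\sigma$. The divergence can be removed by subtracting from each term a correction with the same local moments. Bounded corrections are affordable only when $\gamma<0$. For $p<1$, however, a Dirac mass has size $\lambda^{d/p-d}$ in $L^p$ when seen at scale $\lambda$. We therefore match the moments with finitely many Dirac masses, as in a quadrature rule, and this is affordable for all $\gamma<\sigma$.

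\subsection*{Outline}
Section \ref{sec:not} fixes the notation. Section \ref{sec:main} contains the main statements and compares them with earlier work. In Section \ref{sec:gen} we prove a reconstruction theorem for an arbitrary modulus of coherence, and in Section \ref{sec:opt} we prove matching lower bounds. The main results are deduced in Sections \ref{sec:proofs} and \ref{sec:single}. Two auxiliary lemmas are proved in the appendices.

\section{Notations}\label{sec:not}

We write $\N=\{0,1,\dots\}$ and $\e_n=2^{-n}$. Balls $B(x,\lambda)$ are open, $K\subset\R^d$ is a Borel set, $K_R=K+B(0,R)$, and $\fint$ is an average. The spaces of test functions and distributions on $\R^d$ are $\cD$ and $\cD'$. We set $\psi^\lambda_x=\lambda^{-d}\psi((\cdot-x)/\lambda)$ and $\psi^\lambda=\psi^\lambda_0$. Throughout,
\[
p,q\in(0,\infty],\qquad r\in(0,\infty),\qquad s=\min(1,p),\qquad \sigma=d(1/s-1).
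\]
The functional $\|\cdot\|_{L^p}^s$ is subadditive. Implicit constants may depend on $d$, on the exponents, and on fixed test functions and weights. They never depend on the germ, on $K$ or on the scales.

\subsection*{Local seminorms}
Write $r=m+\vartheta$ with $m\in\N$ and $0<\vartheta\le1$. The norm $\|\psi\|_{C^r}$ is the maximum of the sup norms of the derivatives of order at most $m$ and of the $\vartheta$-H\"older seminorms of those of order $m$. For integer $r$ it is equivalent to the usual norm. Put $[\psi]_\lambda=\|\lambda^d\psi(\lambda\,\cdot)\|_{C^r}$. Then $[\psi_x^\lambda]_\lambda=\|\psi\|_{C^r}$ and
\begin{equation}\label{eq:scale}
(\mu/\lambda)^{d+r}[\psi]_\lambda\le[\psi]_\mu\le(\mu/\lambda)^d[\psi]_\lambda\qquad(0<\mu\le\lambda).
\end{equation}
For a distribution $T$ on an open set $U$, let
\[
\|T\|_{U,n}=\sup\{|T(\psi)|:\psi\in\cD(U),\ [\psi]_{\e_n}\le1\}\in[0,\infty],
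\qquad |T|_{x,n}=\|T\|_{B(x,\e_n),n}.
\]
Thus $|T|_{x,n}$ is the supremum of $|T(\psi_x^{\e_n})|$ over $\psi\in\cD(B(0,1))$ with $\|\psi\|_{C^r}\le1$. If $T$ is a measure, then $\|T\|_{U,n}\le\e_n^{-d}|T|(U)$. These suprema can be computed on a countable family of test functions, so the functions of $x$ and $y$ defined from them below are measurable.

\subsection*{Partitions of unity}
Let $c=(10\sqrt d)^{-1}$ and $\Lambda_n=c\,\e_n\Z^d$. Fix $0\le\chi\in\cD((-1,1)^d)$ whose integer translates sum to $1$. For $v\in\Lambda_n$ set
\[
\chi_{n,v}=\chi\Big(\frac{\cdot-v}{c\,\e_n}\Big),\qquad B_{n,v}=B(v,\e_n/10),\qquad B^*_{n,v}=B(v,\e_n/2).
\]
Then $\supp\chi_{n,v}\subset B_{n,v}$ and $\sum_v\chi_{n,v}=1$. Let $j\ge n$ and $v\in\Lambda_j$, and let $P$ be the Taylor polynomial of $\psi$ at $v$ with all terms of degree $<r$. The Leibniz rule and Taylor's formula give
\begin{align}
[\chi_{j,v}\psi]_{\e_j}&\lesssim2^{-(j-n)d}[\psi]_{\e_n},\label{eq:leib}\\
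[\chi_{j,v}(\psi-P)]_{\e_j}+\e_j^d\sup_{B_{j,v}}|\psi-P|&\lesssim2^{-(j-n)(d+r)}[\psi]_{\e_n}.\label{eq:taylor}
\end{align}
For a family of $O(2^{ld})$ numbers $t_v\ge0$ we have
\begin{equation}\label{eq:count}
2^{-ld}\sum_vt_v\lesssim2^{l(\sigma-d/p)}\|t_v\|_{\ell^p(v)},
\end{equation}
by H\"older's inequality if $p\ge1$ and by $\ell^p\subset\ell^1$ if $p<1$. Finally, Jensen's inequality and bounded overlap give, for a function $t\ge0$ and $V\subset\Lambda_n$,
\begin{equation}\label{eq:overlap}
\e_n^{d/p}\Big\|\Big(\fint_{B_{n,v}}t^s\Big)^{1/s}\Big\|_{\ell^p(v\in V)}\lesssim\|t\|_{L^p(\bigcup_{v\in V}B_{n,v})}.
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Coherence is equivalent to reconstruction}

A \emph{germ} is a family $F=(F_x)_{x\in\R^d}$ in $\cD'$ such that $x\mapsto F_x(\psi)$ is measurable for each $\psi\in\cD$. The error made by $f\in\cD'$ at scale $\e_n$ is
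\[
e_n(x)=|f-F_x|_{x,n},\qquad E_n(K)=\|e_n\|_{L^p(K)}.
\]
To measure coherence, we compare $F_x$ and $F_y$ on the set where both are supposed to be accurate:
\begin{gather*}
D_n(x,y)=\|F_x-F_y\|_{B(x,\e_n)\cap B(y,\e_n),\,n},\\
\omega_n(x)=\Big(\fint_{B(x,\e_n)}D_n(x,y)^s\,dy\Big)^{1/s},\qquad\Omega_n(K)=\|\omega_n\|_{L^p(K)}.
\end{gather*}
We omit $K$ from the notation when $K=\R^d$.

\begin{definition}
For $\gamma\in\R$ and a positive sequence $k=(k_n)_{n\in\N}$, set
\[
\|F\|^{\coh}_{\gamma,K}=\big\|2^{n\gamma}\Omega_n(K)\big\|_{\ell^q(n)},\qquad
\|f-F\|^{\rec}_{k,K}=\big\|E_n(K)/k_n\big\|_{\ell^q(n)}.
\]
We call $F$ \emph{$\gamma$-coherent}, respectively $f$ a \emph{$k$-reconstruction} of $F$, if the first, respectively the second, quantity is finite for all bounded $K$. We add the word \emph{global} if it is finite for $K=\R^d$. When $k_n=2^{-n\gamma}$ we write $\gamma$ in place of $k$.
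\end{definition}

\begin{theorem}[Besov reconstruction]\label{thm:main}
Let $p,q\in(0,\infty]$, $\gamma\in\R\setminus\{\sigma\}$ and $r>\max(0,\sigma-\gamma)$. A germ has a $\gamma$-reconstruction if and only if it is $\gamma$-coherent, and the same holds globally. More precisely:
\begin{enumerate}
\item For every germ $F$, every $f\in\cD'$ and every $K$,
\[
\|F\|^{\coh}_{\gamma,K}\lesssim\|f-F\|^{\rec}_{\gamma,K_1}.
\]
\item If $F$ is $\gamma$-coherent, there is $\cR(F)\in\cD'$ such that, for every $K$,
\begin{equation}\label{eq:main}
\|\cR(F)-F\|^{\rec}_{\gamma,K}\lesssim\|F\|^{\coh}_{\gamma,K_2}.
\end{equation}
\item The reconstruction is unique if $\gamma>\sigma$, and is never unique if $\gamma<\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both properties become weaker as $r$ increases. Hence, for every $\gamma\ne\sigma$, a germ is $\gamma$-coherent for some $r$ if and only if it has a $\gamma$-reconstruction for some $r$. For fixed $r$, the inequality $r>\sigma-\gamma$ cannot be relaxed to $r\ge\sigma-\gamma$; see Proposition \ref{prop:r}.
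\end{remark}

The exponent $\gamma=\sigma$ is settled by the next result.

\begin{theorem}[The critical exponent]\label{thm:crit}
Let $p,q\in(0,\infty]$ and $r>0$. Let $(\kappa_n)$ be any positive sequence and $k_n=2^{-n\sigma}\kappa_n$. Every globally $\sigma$-coherent germ has a global $k$-reconstruction if and only if
\begin{equation}\label{eq:muck}
\sup_{n\in\N}\ (n+1)^{(1/s-1/q)_+}\,\big\|1/\kappa_j\big\|_{\ell^q(j\ge n)}<\infty .
\end{equation}
Under this condition, for every $\sigma$-coherent germ there is $\cR(F)\in\cD'$ with $\|\cR(F)-F\|^{\rec}_{k,K}\lesssim\|F\|^{\coh}_{\sigma,K_2}$ for all $K$.
\end{theorem}

\begin{remark}\label{rem:log}
The weight $\kappa_n=(n+1)^\theta$ corresponds to the scaling function $\lambda^\sigma(1+|\log\lambda|)^\theta$. It satisfies \eqref{eq:muck} if and only if
\[
\theta\ge\frac1{\min(1,p)}\ \text{ when }q>\min(1,p),\qquad
\theta>\frac1q\ \text{ when }q\le\min(1,p).
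\]
In particular $\theta=0$ is never admissible, so Theorem \ref{thm:main} fails at $\gamma=\sigma$ for all $p,q$.
\end{remark}

\begin{theorem}[Linearity of the reconstruction map]\label{thm:lin}
In the setting of Theorem \ref{thm:main}, the map $\cR$ can be chosen linear if $p\ge1$ or $\gamma>\sigma$. If $p<1$ and $\gamma<\sigma$, no additive map on the globally $\gamma$-coherent germs satisfies \eqref{eq:main} with $K=\R^d$.
\end{theorem}

\subsection{Coherence from a single test function}

In \cite{CZ,BL,ZK}, coherence is tested against one function $\varphi\in\cD$ with $\int\varphi\neq0$. This remains possible in the full range. For $u\in[s,1]$ set $\sigma_u=d(1/u-1)$ and
\[
m_{n,l}(x)=\Big(\fint_{B(x,2\e_n)}\big|(F_z-F_x)(\varphi_z^{\e_{n+l}})\big|^u\,dz\Big)^{1/u}.
\]

\begin{proposition}\label{prop:single}
For every germ, every $n\in\N$ and every $K$,
\[
\Omega_n(K)^s\lesssim\sum_{l\ge0}2^{-l(r-\sigma_u)s}\,\|m_{n,l}\|_{L^p(K_1)}^s .
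\]
Conversely, if $u=s$ and $\supp\varphi\subset B(0,1)$, then $m_{n,l}\lesssim2^{l(r+d)}\omega_{n-2}$ for $n\ge2$.
\end{proposition}

\begin{corollary}\label{cor:BL}
Let $p\in(0,\infty]$, $q\in[s,\infty]$, $\alpha\le\gamma$ and $r>\max(0,\sigma-\alpha)$. Put
\[
\tau_K(h)=\sup_{n\in\N}\frac{\|(F_{x+h}-F_x)(\varphi_x^{\e_n})\|_{L^p(K,dx)}}{\e_n^\alpha\,(\e_n+|h|)^{\gamma-\alpha}}.
\]
Then $\|F\|^{\coh}_{\gamma,K}\lesssim\|\tau_{K_3}\|_{L^q(B(0,2),\,dh/|h|^d)}$.
\end{corollary}

\subsection{A comparison with the literature}

\begin{example}[Broux--Lee]
The last norm in Corollary \ref{cor:BL} is the coherence norm of \cite[Theorem 3.2]{BL}. By \eqref{eq:scale}, our dyadic reconstruction bounds imply the bounds with a continuous scale $\lambda\in(0,1]$ used there. We thus recover that theorem without its homogeneity assumption. For $\gamma=0$, Remark \ref{rem:log} shows that its weight $1+|\log\lambda|^{1+\e}$ can be replaced by $1+|\log\lambda|$ when $1<q<\infty$, and that this is false when $q=1$.
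\end{example}

\begin{example}[Zorin-Kranich]
For $p\ge1$ and $\gamma>0$, existence without homogeneity is due to Zorin-Kranich \cite[Theorem 2.1]{ZK}, who also outlines the case $\gamma<0$ in \cite[Section 5]{ZK}. Up to a shift of one scale, his hypothesis is a bound on $m_{n,l}$ with $u=1$. In that range, what Theorem \ref{thm:main} adds is a formulation with an exact converse. For $p<1$ he assumes $\gamma>\sigma$, and inserts a local average inside the $L^p$ quasinorm, both in the hypothesis and in the conclusion. We do not need this average. Remark \ref{rem:ZK} explains why the averaged statement also extends to all $\gamma\ne\sigma$. The critical exponent is not treated in \cite{ZK}.
\end{example}

\begin{example}[Caravenna--Zambotti]
For $p=q=\infty$, the necessity of coherence and the need for a logarithm at $\gamma=0$ are shown in \cite[Sections 5 and 6]{CZ}. The analogue for the sewing lemma is in \cite{BZ}. Our lower bound for $p\ge1$ is a weighted version of these logarithmic examples. The one for $p<1$, which produces the power $1/p$ of the logarithm, is of a different kind.
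\end{example}

\section{A general reconstruction theorem}\label{sec:gen}

\subsection{Statement of the result}

The exponents $\gamma$ and $q$ play no role in the construction. Set
\[
A_j(K)=2^{j\sigma}\Omega_j(K).
\]

\begin{theorem}[Reconstruction for an arbitrary modulus]\label{thm:gen}
Let $F$ be a germ.
\begin{enumerate}
\item If $\sum_jA_j(K)<\infty$ for all bounded $K$, there is $f\in\cD'$ such that, for all $n$ and $K$,
\[
\big(2^{n\sigma}E_n(K)\big)^s\lesssim\sum_{j\ge n}A_j(K_2)^s .
\]
\item If $\sum_j2^{-jr}A_j(K)<\infty$ for all bounded $K$, there is $f\in\cD'$ such that, for all $n$ and $K$,
\[
\big(2^{n\sigma}E_n(K)\big)^s\lesssim\sum_{j\le n}A_j(K_2)^s+\sum_{j>n}2^{-(j-n)rs}A_j(K_2)^s .
\]
\end{enumerate}
If $p\ge1$, then in both cases $f$ can be chosen linear in $F$.
\end{theorem}

\subsection{Uniqueness of reconstruction}

\begin{lemma}\label{lem:coarse}
Let $T\in\cD'$, $n\le m$ and $\psi\in\cD(B(z,\e_n))$. Then
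\[
|T(\psi)|\lesssim[\psi]_{\e_n}\,2^{(m-n)\sigma}\e_n^{-d/p}\,\big\||T|_{x,m}\big\|_{L^p(B(z,2\e_n),dx)} .
\]
\end{lemma}

\begin{proof}
The sum $\psi=\sum_{v\in\Lambda_m}\chi_{m,v}\psi$ has $O(2^{(m-n)d})$ nonzero terms, and for each of them $B_{m,v}\subset B(z,2\e_n)$. If $x\in B_{m,v}$ then $B_{m,v}\subset B(x,\e_m)$. So \eqref{eq:leib} gives
\[
|T(\chi_{m,v}\psi)|\lesssim2^{-(m-n)d}[\psi]_{\e_n}\inf_{x\in B_{m,v}}|T|_{x,m}.
\]
Sum over $v$, and apply \eqref{eq:count} and then \eqref{eq:overlap}.
\end{proof}

\begin{proposition}\label{prop:uniq}
A $k$-reconstruction, when it exists, is unique if and only if $(2^{-n\sigma}/k_n)_n\notin\ell^q$. The same holds for global reconstructions.
\end{proposition}

\begin{proof}
Suppose that the sequence is not in $\ell^q$, and let $T$ be the difference of two reconstructions. For bounded $K$, the sequence $k_m^{-1}\||T|_{x,m}\|_{L^p(K)}$ is in $\ell^q$. This forces $\liminf_m2^{m\sigma}\||T|_{x,m}\|_{L^p(K)}=0$, and Lemma \ref{lem:coarse} with $n=0$ gives $T=0$.

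Conversely, let $T$ be a nonzero test function if $p\ge1$, and $T=\delta_0$ if $p<1$. Then $\||T|_{x,n}\|_{L^p}\lesssim2^{-n\sigma}$. If the sequence is in $\ell^q$, we may therefore add $T$ to any reconstruction.
\end{proof}

\subsection{The approximating distributions}

We now prove Theorem \ref{thm:gen}. Under either hypothesis, $\omega_n\in L^p_{\mathrm{loc}}$ for all $n$. We begin by gluing the germ with a partition of unity, as Singh and Teichmann \cite{ST} do for modelled distributions. For $v\in\Lambda_n$, put
\[
w_{n,v}=\Big(\fint_{B_{n,v}}\omega_n^s\Big)^{1/s}<\infty .
\]
Choose $x_{n,v}\in B_{n,v}$ with $\omega_n(x_{n,v})\le w_{n,v}$, and let $T_{n,v}=F_{x_{n,v}}$. If $x\in B_{n,v}$ and $y\in B^*_{n,v}$, then $B^*_{n,v}\subset B(x,\e_n)\cap B(y,\e_n)$, so that $\|F_y-F_x\|_{B^*_{n,v},n}\le D_n(x,y)$. Hence
\begin{equation}\label{eq:good}
\fint_{B^*_{n,v}}\|F_y-T_{n,v}\|_{B^*_{n,v},n}^s\,dy\lesssim w_{n,v}^s .
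\end{equation}

This is the only property of $T_{n,v}$ that we use, and the choice of $x_{n,v}$ is the only nonlinear step. When $p\ge1$ we may take instead $T_{n,v}=\fint_{B_{n,v}}F_x\,dx$. This is a distribution on $B^*_{n,v}$, because $\|F_x-F_{x_{n,v}}\|_{B^*_{n,v},n}$ is integrable in $x$ by \eqref{eq:good}. It satisfies \eqref{eq:good} by the triangle inequality and Fubini's theorem. This will give the last assertion of the theorem.

Define $f_n=\sum_{v\in\Lambda_n}\chi_{n,v}T_{n,v}$ and $g_n=f_{n+1}-f_n$. For $v\in\Lambda_n$ and $v'\in\Lambda_{n+1}$, write $v'\sim v$ if $B_{n+1,v'}$ meets $B_{n,v}$. Then $g_n=\sum_vg_{n,v}$, where
\[
g_{n,v}=\sum_{v'\sim v}\chi_{n,v}\,\chi_{n+1,v'}\,(T_{n+1,v'}-T_{n,v})
\]
has compact support in $B_{n,v}$. We also set
\[
b_{n,v}=w_{n,v}+\sum_{v'\sim v}w_{n+1,v'},\qquad
S_{n,j}=2^{-(j-n)d}\sum_{v\in\Lambda_j}b_{j,v}\mathbf 1_{B(v,3\e_n/2)}\quad(j\ge n).
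\]

\begin{lemma}\label{lem:glue}
For every smooth $\psi$, every $x$ and all $j\ge n$,
\begin{align}
|g_{n,v}(\psi)|&\lesssim b_{n,v}\,[\chi_{n,v}\psi]_{\e_n},\label{eq:gv}\\
|g_j|_{x,n}&\lesssim S_{n,j}(x),\label{eq:g}\\
|f_n-F_x|_{x,n}&\lesssim\omega_n(x)+S_{n,n}(x).\label{eq:fn}
\end{align}
\end{lemma}

\begin{proof}
If $v'\sim v$, then $|v-v'|<3\e_n/20$, so $B':=B^*_{n+1,v'}\subset B^*_{n,v}$. For $y\in B'$, \eqref{eq:scale} gives
\[
\|T_{n+1,v'}-T_{n,v}\|_{B',n+1}\lesssim\|T_{n+1,v'}-F_y\|_{B',n+1}+\|F_y-T_{n,v}\|_{B^*_{n,v},n}.
\]
Take $s$-th powers and average over $y\in B'$. By \eqref{eq:good}, the left-hand side is $\lesssim b_{n,v}$. Together with \eqref{eq:leib}, this proves \eqref{eq:gv}.

Now let $\psi\in\cD(B(x,\e_n))$ with $[\psi]_{\e_n}\le1$. If $\chi_{j,v}\psi\ne0$, then $|v-x|<11\e_n/10$. So \eqref{eq:g} follows from \eqref{eq:gv} and \eqref{eq:leib}.

For \eqref{eq:fn}, write $(f_n-F_x)(\psi)=\sum_v(T_{n,v}-F_x)(\chi_{n,v}\psi)$. Only $O(1)$ points $v$ contribute, and they satisfy $|v-x|<11\e_n/10$. For such $v$, the set $W=B(x,\e_n)\cap B^*_{n,v}$ contains a ball of radius $\e_n/5$. For $y\in W$, the function $\chi_{n,v}\psi$ is supported in $B(x,\e_n)\cap B(y,\e_n)\cap B^*_{n,v}$, whence
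\[
|(T_{n,v}-F_x)(\chi_{n,v}\psi)|\lesssim\|T_{n,v}-F_y\|_{B^*_{n,v},n}+D_n(x,y).
\]
Averaging the $s$-th power over $y\in W$ bounds this by a constant times $w_{n,v}+\omega_n(x)$.
\end{proof}

Given $K$, put $\beta_j=\e_j^{d/p}\|b_{j,v}\|_{\ell^p(v\in\Lambda_j\cap K_{3/2})}$. The number $b_{j,v}$ involves $\omega_j$ and $\omega_{j+1}$ only on $B(v,\e_j/5)$, so \eqref{eq:overlap} yields
\begin{equation}\label{eq:beta}
2^{j\sigma}\beta_j\lesssim A_j(K_2)+A_{j+1}(K_2).
\end{equation}
By \eqref{eq:count}, $S_{n,j}(x)\lesssim2^{(j-n)(\sigma-d/p)}\|b_{j,v}\|_{\ell^p(v\in\Lambda_j\cap B(x,3\e_n/2))}$. Therefore
\begin{equation}\label{eq:S}
\|S_{n,j}\|_{L^p(K)}\lesssim2^{(j-n)\sigma}\beta_j,\qquad\sup_KS_{0,j}\lesssim2^{j\sigma}\beta_j .
\end{equation}

\subsection{The reconstruction without corrections}

Assume the hypothesis of Theorem \ref{thm:gen}(1). By \eqref{eq:g}, \eqref{eq:S} and \eqref{eq:beta}, we have $\sum_j|g_j|_{x,0}<\infty$ for every $x$. Hence $f=f_0+\sum_{j\ge0}g_j$ converges in $\cD'$. For each $n$ we have $f=f_n+\sum_{j\ge n}g_j$, so Lemma \ref{lem:glue} gives
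\begin{equation}\label{eq:pt1}
e_n(x)\lesssim\omega_n(x)+\sum_{j\ge n}S_{n,j}(x).
\end{equation}
Apply $\|\cdot\|^s_{L^p(K)}$ and use \eqref{eq:S} and \eqref{eq:beta}. This proves part (1).

\subsection{The reconstruction with corrections}

Fix signed measures $\nu_k$ on $B(0,1/20)$, indexed by the multi-indices with $|k|<r$, such that
\[
\int y^{k'}\,\nu_k(dy)=\mathbf 1_{k=k'}\qquad(|k|,|k'|<r).
\]
Their choice depends on $p$.
\begin{itemize}
\item If $p\ge1$, we take \emph{bounded densities}, namely the polynomials dual to the monomials in $L^2(B(0,1/20))$.
\item If $p<1$, we take them \emph{supported on a finite set} $Y$. It suffices that no nonzero polynomial of degree $<r$ vanishes on $Y$, for then the evaluations at points of $Y$ span the dual of the space of these polynomials.
\end{itemize}
Define measures $h_{j,v}$, supported in $B_{j,v}$, by
\[
h_{j,v}(\psi)=\sum_{|k|<r}g_{j,v}\Big(\Big(\frac{\cdot-v}{\e_j}\Big)^k\Big)\int\psi(v+\e_jy)\,\nu_k(dy),
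\]
and let $h_j=\sum_{v\in\Lambda_j}h_{j,v}$. Then $g_{j,v}-h_{j,v}$ annihilates the polynomials of degree $<r$. By \eqref{eq:gv}, the coefficients in this formula, and hence the total variation of $h_{j,v}$, are $\lesssim\e_j^db_{j,v}$.

\begin{lemma}\label{lem:corr}
We have
\begin{alignat}{2}
|g_j-h_j|_{x,n}&\lesssim2^{-(j-n)r}S_{n,j}(x)&\qquad&\text{if }j\ge n,\label{eq:gh}\\
\big\||h_j|_{x,n}\big\|_{L^p(K,dx)}&\lesssim2^{(j-n)\sigma}\beta_j&&\text{if }j<n.\label{eq:h}
\end{alignat}
\end{lemma}

\begin{proof}
Let $j\ge n$ and $\psi\in\cD(B(x,\e_n))$ with $[\psi]_{\e_n}\le1$. Only the points $v\in\Lambda_j$ with $|v-x|<11\e_n/10$ contribute to $(g_j-h_j)(\psi)$. With $P$ as in \eqref{eq:taylor}, that estimate and \eqref{eq:gv} give
\[
|(g_{j,v}-h_{j,v})(\psi)|=|(g_{j,v}-h_{j,v})(\psi-P)|\lesssim2^{-(j-n)(d+r)}b_{j,v}.
\]
Summing over $v$ proves \eqref{eq:gh}.

Let $j<n$, and use $|h_j|_{x,n}\le\e_n^{-d}|h_j|(B(x,\e_n))$. For $x\in K$, only points $v\in K_{3/2}$ contribute. If $p\ge1$, the density of $h_{j,v}$ is $O(b_{j,v})$. So $|h_j|_{x,n}\lesssim\sum_vb_{j,v}\mathbf 1_{B(v,\e_j)}(x)$, which has $L^p(K)$ norm $\lesssim\beta_j$. If $p<1$, then
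\begin{equation}\label{eq:hdirac}
|h_j|_{x,n}\lesssim2^{(n-j)d}\sum_{v\in\Lambda_j}\sum_{y\in Y}b_{j,v}\mathbf 1_{B(v+\e_jy,\,\e_n)}(x).
\end{equation}
By subadditivity, the $p$-th power of the $L^p(K)$ quasinorm is at most a constant times
\[
2^{(n-j)dp}\,\e_n^d\sum_{v\in\Lambda_j\cap K_{3/2}}b_{j,v}^p=2^{-(n-j)d(1-p)}\beta_j^p .
\]
Since $d(1-p)=\sigma p$, this is \eqref{eq:h}.
\end{proof}

Assume the hypothesis of Theorem \ref{thm:gen}(2). By \eqref{eq:gh}, \eqref{eq:S} and \eqref{eq:beta}, we have $\sum_j|g_j-h_j|_{x,0}<\infty$ for every $x$. Hence
\[
f=f_0+\sum_{j\ge0}(g_j-h_j)=f_n-\sum_{j<n}h_j+\sum_{j\ge n}(g_j-h_j)
\]
is a distribution, and
\begin{equation}\label{eq:pt2}
e_n(x)\lesssim\omega_n(x)+\sum_{j<n}|h_j|_{x,n}+\sum_{j\ge n}2^{-(j-n)r}S_{n,j}(x).
\end{equation}
Apply $\|\cdot\|^s_{L^p(K)}$ and use \eqref{eq:h}, \eqref{eq:S} and \eqref{eq:beta}. This proves part (2) and completes the proof of Theorem \ref{thm:gen}.\qed

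\section{Optimality of the reconstruction bounds}\label{sec:opt}

Fix a unit vector $\mathbf e$, and $\zeta\in\cD(B(0,3/4))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1/2)$.

\subsection{A matching lower bound}

The next result shows that one of the two sums $\sum_{j\ge n}$ and $\sum_{j\le n}$ in Theorem \ref{thm:gen} must appear.

\begin{theorem}\label{thm:low}
For every bounded sequence $a_j\ge0$ there is a germ $F$ with
\begin{equation}\label{eq:lowcoh}
(2^{n\sigma}\Omega_n)^s\lesssim\sum_j2^{-|n-j|s}a_j^s,
\end{equation}
such that every $f\in\cD'$ satisfies
\begin{equation}\label{eq:low}
\sum_{n\le j<m}a_j^s\lesssim(2^{n\sigma}E_n)^s+(2^{m\sigma}E_m)^s\qquad(n<m).
\end{equation}
Consequently, for every $f\in\cD'$ at least one of the following holds:
\begin{itemize}
\item[(I)] $(2^{n\sigma}E_n)^s\gtrsim\sum_{j\ge n}a_j^s$ for all $n$;
\item[(II)] there is $N$ such that $(2^{n\sigma}E_n)^s\gtrsim\sum_{N\le j<n}a_j^s$ for all $n>N$.
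\end{itemize}
\end{theorem}

\begin{proof}
We first deduce the alternative from \eqref{eq:low}. If $\inf_n2^{n\sigma}E_n$ is attained at $N$, then \eqref{eq:low} for the pair $(N,n)$ gives (II). Otherwise, for each $n$ there are arbitrarily large $m$ with $2^{m\sigma}E_m\le2^{n\sigma}E_n$, and (I) follows.

\emph{The case $p\ge1$.} Take $\eta\in\cD$ with $\eta=1$ on $B(0,2)$, and let $F_x$ be the integrable function
\[
F_x(z)=\sum_ja_j\,\eta(x)\,\zeta(2^j(z-x)).
\]
Let $|x-y|<\e_n$. The $j$-th term of $F_x-F_y$ is $O(2^{j-n}a_j)$ in $L^\infty$ and $O(2^{-jd}a_j)$ in $L^1$. Using the first bound for $j\le n$ and the second for $j>n$, we get $D_n(x,y)\lesssim\sum_j2^{-|n-j|}a_j$. Since $\omega_n$ vanishes outside a fixed ball, \eqref{eq:lowcoh} follows.

Let $\psi\in\cD$ be a probability density supported in $\{3/4<|z|<1\}$. On its support, $\zeta(2^i\cdot)$ equals $1$ if $i<0$ and $0$ if $i\ge0$. Hence $F_x(\psi_x^{\e_n})=\sum_{j<n}a_j$ for $|x|<2$. The function $\psi*\psi^{\e_m}$ is a probability density supported in $B(0,2)$ and bounded by $\|\psi\|_\infty$. Therefore
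\[
\Big|f(\psi*\psi^{\e_n}*\psi^{\e_m})-\sum_{j<n}a_j\Big|
=\Big|\int(f-F_x)(\psi_x^{\e_n})\,(\psi*\psi^{\e_m})(x)\,dx\Big|\lesssim E_n .
\]
The same holds with $n$ and $m$ exchanged. Subtracting gives \eqref{eq:low}.

\emph{The case $p<1$.} Let $z_j=10j\mathbf e$ and $U_j=B(z_j,\e_{j+1})$, and define
\[
F_x=\sum_ja_j\mathbf 1_{U_j}(x)\,\delta_{z_j}.
\]
The $j$-th term contributes to $D_n(x,y)$ only if $x,y\in B(z_j,\e_n)$ and exactly one of them lies in $U_j$. This forces $j\ge n$, and the contribution is at most $a_j\e_n^{-d}$. Hence $\Omega_n^p\lesssim\sum_{j\ge n}a_j^p\e_n^{-dp}\e_j^d$, that is,
\[
(2^{n\sigma}\Omega_n)^p\lesssim\sum_{j\ge n}2^{-(j-n)d}a_j^p .
\]
This implies \eqref{eq:lowcoh}.

Let $n\le j<m$ and $\psi=\zeta(3(\cdot-z_j)/\e_n)$. Then $\psi(z_j)=1$, $[\psi]_{\e_n}\lesssim\e_n^d$ and $\supp\psi\subset B(z_j,\e_n/4)$. If $\e_n/2<|x-z_j|<3\e_n/4$, then $F_x=0$ and $\supp\psi\subset B(x,\e_n)$, so $|f(\psi)|\lesssim\e_n^de_n(x)$. Averaging the $p$-th power over these $x$ gives
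\[
|f(\psi)|\lesssim2^{n\sigma}\|e_n\|_{L^p(B(z_j,2))}.
\]
Next, for every $x\in B(z_j,2)$, the distributions $F_x$ and $a_j\delta_{z_j}$ agree on $B(x,\e_m)$. Indeed, if $x\notin U_j$ then both vanish there, because $\e_m\le\e_{j+1}$. Lemma \ref{lem:coarse} with $T=f-a_j\delta_{z_j}$ now gives
\[
|f(\psi)-a_j|\lesssim2^{m\sigma}\|e_m\|_{L^p(B(z_j,2))}.
\]
Add the $p$-th powers of the last two estimates and sum over $j$. The balls $B(z_j,2)$ are disjoint, so we obtain \eqref{eq:low}.
\end{proof}

\subsection{The regularity of the test functions}

\begin{proposition}\label{prop:r}
Let $p,q\in(0,\infty]$, $r>0$ and $\gamma=\sigma-r$. There is a globally $\gamma$-coherent germ with no global $\gamma$-reconstruction.
\end{proposition}

\begin{proof}
For each large integer $J$ we construct a bounded set $K$ and a germ $F^J$, vanishing for $x\notin K$, such that
\begin{equation}\label{eq:J}
\|F^J\|^{\coh}_{\gamma}\lesssim J^{1/q},\qquad\|f-F^J\|^{\rec}_{\gamma,K}\gtrsim J^{1/q+1/s}\quad\text{for all }f\in\cD'.
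\end{equation}
A sum of well separated translates of the germs $2^{-i}J^{-1/q}F^J$, with $J=4^i$, is then the required example.

For $J\le j<2J$ we define a finite set $Z_j$, and a weight $c_z$ for $z\in Z_j$. If $p<1$, let $Z_j=\{10j\mathbf e\}$ and $c_z=1$. If $p\ge1$, let $Z_j=(\e_j\Z^d\setminus\e_{j-1}\Z^d)\cap B(0,1)$ and $c_z=\e_j^d$. In both cases $Z=\bigcup_jZ_j$ is $\e_{2J}$-separated and $\sum_{z\in Z}c_z^s\gtrsim J$. Put $K=Z+B(0,2)$.

Fix $\xi\in\cD(B(0,1/4))$ with $\int\xi^2=1$ which annihilates the polynomials of degree $<r$. With $t=\e_{5J}$, let $\Xi_z=t^{-r}\xi^t_z$ and $\psi_z=t^{d+r}\xi_z^t$. Then $\Xi_z(\psi_{z'})=\mathbf 1_{z=z'}$ for $z,z'\in Z$. For $\lambda\ge t$ and $Z'\subset Z$, Taylor's formula and \eqref{eq:scale} give
\[
|\Xi_z(\psi)|\lesssim\lambda^{-d-r}[\psi]_\lambda,\qquad\Big[\sum_{z\in Z'}\pm\psi_z\Big]_\lambda\lesssim\lambda^{d+r}.
\]
Define
\[
F^J_x=\sum_{J\le j<2J}\ \sum_{z\in Z_j}c_z\mathbf 1_{B(z,\e_j)}(x)\,\Xi_z .
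\]
A point $z\in Z_j$ does not contribute to $D_n(x,y)$ if $n>j$: when $\supp\Xi_z$ meets $B(x,\e_n)\cap B(y,\e_n)$, both $x$ and $y$ lie in $B(z,\e_j)$. If $n\le j$, it contributes at most a constant times $c_z\e_n^{-d-r}(\mathbf 1_{B(z,\e_j)}(x)+\mathbf 1_{B(z,\e_j)}(y))$. In both cases for $p$ this yields
\[
(2^{n\gamma}\Omega_n)^s\lesssim\sum_{\max(n,J)\le j<2J}2^{-(j-n)d},
\]
and the first half of \eqref{eq:J} follows.

Let $n<J$ and $m=n+3J$. For $x\in B(z,\e_m/2)$ we have $F^J_x(\psi_z)=c_z$, so $|f(\psi_z)-c_z|\lesssim\e_m^{d+r}e_m(x)$. These balls are disjoint, and lie in $B(0,2)$ if $p\ge1$. Averaging $s$-th powers and summing, we get
\[
\sum_{z\in Z}|f(\psi_z)-c_z|^s\lesssim(2^{m\gamma}E_m(K))^s .
\]
We also claim that
\[
\sum_{z\in Z}|f(\psi_z)|^s\lesssim1+(2^{n\gamma}E_n(K))^s .
\]
For $p<1$ this follows in the same way, using the points with $\e_n/2<|x-z|<3\e_n/4$, where $F^J_x=0$. For $p\ge1$, the atoms of $F^J_x$ have total weight $O(\e_n^d)$. Testing $f-F^J_x$ against a signed sum of the $\psi_z$ therefore gives
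\[
\sum_{z\in Z\cap B(x,\e_n/2)}|f(\psi_z)|\lesssim\e_n^{d+r}e_n(x)+\e_n^d,
\]
and integration over $x\in K$ proves the claim. Altogether $J\lesssim1+(2^{n\gamma}E_n(K))^s+(2^{m\gamma}E_m(K))^s$. There are $J$ disjoint pairs $(n,m)$, so the second half of \eqref{eq:J} follows.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:crit} and \ref{thm:lin}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any $f$ we have $D_n(x,y)\le e_n(x)+e_n(y)$, so $\omega_n(x)^s\le e_n(x)^s+\fint_{B(x,\e_n)}e_n^s$. Minkowski's inequality in $L^{p/s}$ gives
\begin{equation}\label{eq:nec}
\Omega_n(K)^s\le2E_n(K_1)^s,
\end{equation}
which proves (1). Part (3) is a case of Proposition \ref{prop:uniq}.

For (2), put $c_j=2^{j\gamma}\Omega_j(K_2)$, so that $A_j(K_2)=2^{j(\sigma-\gamma)}c_j$. The sequence $(c_j)$ is bounded when $K$ is. If $\gamma>\sigma$, Theorem \ref{thm:gen}(1) therefore applies, and gives
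\[
(2^{n\gamma}E_n(K))^s\lesssim\sum_{j\ge n}2^{-(j-n)(\gamma-\sigma)s}c_j^s .
\]
If $\sigma-r<\gamma<\sigma$, Theorem \ref{thm:gen}(2) applies, and gives
\[
(2^{n\gamma}E_n(K))^s\lesssim\sum_{j\le n}2^{-(n-j)(\sigma-\gamma)s}c_j^s+\sum_{j>n}2^{-(j-n)(r-\sigma+\gamma)s}c_j^s .
\]
In both cases \eqref{eq:main} follows from Lemma \ref{lem:series}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Assume \eqref{eq:muck}, and take $f$ from Theorem \ref{thm:gen}(2). The first sum there is controlled by Lemma \ref{lem:series}(2). The second is controlled by Lemma \ref{lem:series}(1), since \eqref{eq:muck} implies $\inf_n\kappa_n>0$.

If \eqref{eq:muck} fails, take $a\in\ell^q$ from Lemma \ref{lem:series}(3) and the corresponding germ from Theorem \ref{thm:low}. It is globally $\sigma$-coherent by \eqref{eq:lowcoh} and Lemma \ref{lem:series}(1). For every $f$, each of (I) and (II) implies $(2^{n\sigma}E_n/\kappa_n)_n\notin\ell^q$.
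\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
For $\gamma>\sigma$, linearity follows from uniqueness. For $p\ge1$ it is part of Theorem \ref{thm:gen}.

Let $p<1$ and $\gamma<\sigma$, and suppose that $\cR$ is additive and satisfies \eqref{eq:main} for $K=\R^d$. We cut a germ into many small pieces, as in Day's proof that $L^p$ has trivial dual \cite{Day}. Fix $0\ne g\in\cD(B(0,1/2))$ and $j\ge2$. With $\zeta$ as in Section \ref{sec:opt}, set for $v\in\Lambda_j$
\[
F^v_x(z)=g(z)\Big(\chi_{j,v}(z)\,\zeta(2^j(z-x))+\chi_{j,v}(x)\big(1-\zeta(2^j(z-x))\big)\Big).
\]
These functions are bounded by $\|g\|_\infty$, and $F_x^v=0$ unless $x\in B(v,\e_j)$. So \eqref{eq:nec} with $f=0$ gives $\Omega_n\lesssim2^{-jd/p}$ for the germ $F^v$. For $n>j$ we have $F^v_x=g\chi_{j,v}$ on $B(x,\e_n)$, so $\Omega_n=0$. Thus
\[
\|F^v\|^{\coh}_\gamma\lesssim(j+1)^{1/q}\,2^{j(\gamma_+-d/p)} .
\]
On $B(0,1/2)\setminus B(v,\e_j)$, a set of measure $\gtrsim1$, we have $F^v_x=0$ and $\supp g\subset B(x,1)$. The term $n=0$ of \eqref{eq:main} therefore shows that $|\cR(F^v)(g)|\lesssim\|F^v\|^{\coh}_\gamma$.

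Let $G=\sum_{v\in\Lambda_j\cap B(0,4)}F^v$. If $|x|<3$ then $G_x=g$, and otherwise both vanish on $B(x,1)$. Hence $\|G\|^{\coh}_\gamma=0$. By \eqref{eq:main}, $\cR(G)=g$ on $B(x,1)$ for almost every $x$, so $\cR(G)=g$. Additivity now gives
\[
\int g^2=\sum_{v\in\Lambda_j\cap B(0,4)}\cR(F^v)(g)\lesssim(j+1)^{1/q}\,2^{j(\gamma_+-\sigma)}.
\]
Since $\gamma_+<\sigma$, the right-hand side tends to $0$ as $j\to\infty$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:single} and Corollary \ref{cor:BL}}\label{sec:single}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Apply Lemma \ref{lem:means} to $T=F_x-F_y$ and to $\psi$ supported in $B(x,\e_n)\cap B(y,\e_n)$. The integration variable $z$ then lies in $B(x,2\e_n)\cap B(y,2\e_n)$. Writing $T=(F_z-F_y)-(F_z-F_x)$, we get
\begin{equation}\label{eq:Dm}
D_n(x,y)^u\lesssim\sum_{l\ge0}2^{-l(r-\sigma_u)u}\big(m_{n,l}(x)^u+m_{n,l}(y)^u\big).
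\end{equation}
Raise this to the power $s/u\le1$, average over $y$, and use Minkowski's inequality in $L^{p/s}$. This proves the first assertion.

For the converse, let $z\in B(x,2\e_n)$. Then $\varphi_z^{\e_{n+l}}$ is supported in $B(x,\e_{n-2})\cap B(z,\e_{n-2})$. By \eqref{eq:scale}, $|(F_z-F_x)(\varphi_z^{\e_{n+l}})|\lesssim2^{l(d+r)}D_{n-2}(x,z)$, and we average over $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BL}]
Take $u=s$ and write $\tau=\tau_{K_3}$. In $m_{n,l}(x)$ substitute $z=x-h$, apply Minkowski's inequality in $L^{p/s}$, and translate $x$ by $h$. Since $\alpha\le\gamma$, we obtain
\[
2^{n\gamma}\|m_{n,l}\|_{L^p(K_1)}\lesssim2^{-l\alpha}t_n,\qquad t_n=\Big(\fint_{B(0,2\e_n)}\tau^s\Big)^{1/s}.
\]
As $r-\sigma+\alpha>0$, Proposition \ref{prop:single} gives $2^{n\gamma}\Omega_n(K)\lesssim t_n$. This settles the case $q=\infty$. For $s\le q<\infty$, Jensen's inequality gives
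\[
\sum_nt_n^q\lesssim\int_{B(0,2)}\tau(h)^q\sum_{n:\,|h|<2\e_n}2^{nd}\,dh\lesssim\int_{B(0,2)}\tau(h)^q\frac{dh}{|h|^d}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:ZK}
For $p<1$, the quasinorm used at scale $\e_n$ in \cite{ZK} is
\[
\|t\|_{p,n}=\Big\|\fint_{B(x,\e_n)}|t|\Big\|_{L^p(dx)}\ge\|t\|_{L^p}.
\]
Our bounds hold for it too. Indeed, by \eqref{eq:hdirac}, all terms of \eqref{eq:pt1} and \eqref{eq:pt2} other than $\omega_n$ are bounded by sums of indicators of balls of radius comparable to $\e_n$. The two quasinorms are comparable on such an indicator, and for $p<1$ our $L^p$ estimates of these sums amount to adding $p$-th powers term by term. Hence \eqref{eq:main} holds on $\R^d$ with $\|e_n\|_{p,n}$ and $\|\omega_n\|_{p,n}$ in place of $E_n$ and $\Omega_n$. Moreover, Jensen's inequality and \eqref{eq:Dm} with $u=1$ give $\|\omega_n\|_{p,n}^p\lesssim\sum_l2^{-lrp}\|m_{n,l}\|_{p,n}^p$.
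\end{remark}

\appendix

\section{Local means}

The case $u=1$ of the next lemma is the mollifier argument of Caravenna and Zambotti \cite{CZ}. The passage to $u<1$ is a localised form of an argument of Str\"omberg and Torchinsky \cite{StT} and Rychkov \cite{Ry}.

\begin{lemma}\label{lem:means}
Let $\varphi\in\cD$ with $\int\varphi\ne0$, and $0<u\le1$. For all $T\in\cD'$, $\psi\in\cD$ and $n\in\N$,
\[
|T(\psi)|^u\lesssim[\psi]_{\e_n}^u\sum_{l\ge0}2^{-l(r-\sigma_u)u}\,\e_n^{-d}\int_{\supp\psi+B(0,\e_n)}|T(\varphi_z^{\e_{n+l}})|^u\,dz .
\]
\end{lemma}

\begin{proof}
By scaling we may take $n=0$. Replacing $\varphi$ by a dyadic contraction only shifts $l$, so we may assume $\supp\varphi\subset B(0,1/4)$. Put $t_j(z)=|T(\varphi_z^{\e_j})|$.

\emph{Step 1.} Let $R>0$ and $L=\lceil R\rceil$. Solving a Vandermonde system, we find a linear combination $\hat\varphi$ of $\varphi^{\e_1},\dots,\varphi^{\e_L}$ with integral $1$ and vanishing moments of degrees $1,\dots,L-1$. With superscripts denoting dilations as before, let $\check\varphi=\hat\varphi^{1/2}-\hat\varphi^{2}$ and $\rho=\hat\varphi^2*\hat\varphi$. Then $\rho^{\e_{j+1}}-\rho^{\e_j}=\hat\varphi^{\e_j}*\check\varphi^{\e_j}$, and $\rho^{\e_j}*\psi\to\psi$ in $\cD$. Hence, for any $i\in\N$,
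\[
T(\psi)=\int T(\hat\varphi_z^{\e_i})\,(\hat\varphi^{2\e_i}*\psi)(z)\,dz+\sum_{j\ge i}\int T(\hat\varphi_z^{\e_j})\,(\check\varphi^{\e_j}*\psi)(z)\,dz .
\]
Both $\hat\varphi^2$ and $\check\varphi$ are supported in $B(0,1/4)$, and $\check\varphi$ annihilates the polynomials of degree $<R$. Taylor's formula gives $\|\check\varphi^{\e_j}*\psi\|_\infty\le C_R2^{-(j-i)R}\|\psi(\e_i\cdot)\|_{C^R}$. Therefore
\begin{equation}\label{eq:L1}
|T(\psi)|\le C_R\|\psi(\e_i\cdot)\|_{C^R}\sum_{j>i}2^{-(j-i)R}\int_{\supp\psi+B(0,\e_i/4)}t_j .
\end{equation}
With $i=0$ and $R=r$, this is the lemma for $u=1$. From now on $u<1$.

\emph{Step 2.} We claim that, for all $R>0$, $i\in\N$ and $z\in\R^d$,
\begin{equation}\label{eq:sub}
\big(2^{-iR}t_i(z)\big)^u\le C_R\,\Sigma_R(i,z),\qquad\Sigma_R(i,z)=\sum_{j>i}2^{jd}\int_{B(z,\e_i)}(2^{-jR}t_j)^u .
\end{equation}
Let $\Gamma=\{(j,y):j\ge i,\ |y-z|\le\e_i-\e_j\}$ and $M_R=\sup_{(j,y)\in\Gamma}2^{-jR}t_j(y)$. For $(j,y)\in\Gamma$, apply \eqref{eq:L1} at scale $\e_j$ to $\psi=\varphi_y^{\e_j}$. This gives
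\[
2^{-jR}t_j(y)\le C_R\sum_{j'>j}2^{j'd}\int_{B(y,\e_j/2)}2^{-j'R}t_{j'}(y')\,dy' .
\]
All the pairs $(j',y')$ on the right belong to $\Gamma$. Hence $M_R\le C_RM_R^{1-u}\Sigma_R(i,z)$, which proves \eqref{eq:sub} whenever $M_R<\infty$.

It remains to show that $M_R$ is finite when $\Sigma_R(i,z)$ is. Since $T$ has finite order on bounded sets, there is $R'\ge R$ such that $2^{-jR'}t_j$ is bounded on $B(z,\e_i)$, uniformly in $j$. By the case just proved, \eqref{eq:sub} holds with $R'$ at every $(j,y)\in\Gamma$. Thus
\[
\big(2^{-jR}t_j(y)\big)^u\le C_{R'}2^{j(R'-R)u}\,\Sigma_{R'}(j,y)\le C_{R'}\Sigma_R(i,z),
\]
as required. The constant $C_{R'}$ depends on $T$, but it does not enter \eqref{eq:sub}.

\emph{Step 3.} Take $R=r+d$, so that $Ru-d=(r-\sigma_u)u=r-R(1-u)$. Let
\[
\Sigma=\sum_{j\ge1}2^{-j(Ru-d)}\int_{\supp\psi+B(0,1)}t_j^u .
\]
By \eqref{eq:sub}, $t_j\lesssim2^{jR}\Sigma^{1/u}$ on $\supp\psi+B(0,1/4)$ for $j\ge1$. Use \eqref{eq:L1} with $i=0$ and exponent $r$, write $t_j=t_j^{1-u}t_j^u$, and insert this bound in the first factor. The result is $|T(\psi)|\lesssim\|\psi\|_{C^r}\Sigma^{(1-u)/u}\,\Sigma=\|\psi\|_{C^r}\Sigma^{1/u}$.
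\end{proof}

\section{A lemma on series}

Condition \eqref{eq:muck} is the classical condition for a weighted Hardy inequality; see Muckenhoupt \cite{Mu}. We prove the form that we need.

\begin{lemma}\label{lem:series}
Let $c_j\ge0$ and $\kappa_n>0$.
\begin{enumerate}
\item For $\theta>0$ we have $\big\|(\sum_j2^{-\theta|n-j|}c_j^s)^{1/s}\big\|_{\ell^q(n)}\lesssim\|c\|_{\ell^q}$.
\item If \eqref{eq:muck} holds, then $\big\|\kappa_n^{-1}(\sum_{j\le n}c_j^s)^{1/s}\big\|_{\ell^q(n)}\lesssim\|c\|_{\ell^q}$.
\item If \eqref{eq:muck} fails, there is a nonnegative $a\in\ell^q$ such that, for every $N$, neither $\kappa_n^{-1}(\sum_{j\ge n}a_j^s)^{1/s}$ nor $\kappa_n^{-1}(\sum_{N\le j<n}a_j^s)^{1/s}$ is in $\ell^q(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=q/s$. Part (1) follows from the subadditivity of $\|\cdot\|_{\ell^t}^{\min(1,t)}$, applied to the shifts of $(c_j^s)$.

(2) If $q\le s$, then $(\sum_jc_j^s)^{1/s}\le\|c\|_{\ell^q}$, and \eqref{eq:muck} says that $1/\kappa\in\ell^q$. If $q=\infty$, it says that $\kappa_n\gtrsim(n+1)^{1/s}$. Both cases are immediate. Let $s<q<\infty$, $C_n=\sum_{j\le n}c_j^s$ and $I_i=\{n:2^i\le n+1<2^{i+1}\}$. By \eqref{eq:muck}, $\sum_{n\in I_i}\kappa_n^{-q}\lesssim2^{-i(t-1)}$. Since $C_n$ is nondecreasing,
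\[
\sum_{n\in I_i}\kappa_n^{-q}C_n^t\lesssim\sum_{n\in I_{i+1}}\Big(\frac{C_n}{n+1}\Big)^t .
\]
Sum over $i$ and apply Hardy's inequality in $\ell^t$.

(3) Suppose first that $q\le s$, so that $1/\kappa\notin\ell^q$. Choose $n_1<n_2<\cdots$ with $\|1/\kappa_n\|_{\ell^q(n\le n_i)}\ge4^i$. Let $a_{n_i}=2^{-i}$, and $a_j=0$ for all other $j$. The first sequence has quasinorm at least $2^i$ for every $i$. The second is eventually bounded below by a positive multiple of $1/\kappa_n$.

Suppose now that $q>s$, and let $\theta=1/s-1/q>0$. Choose integers $n_i\ge2$ with
\[
n_{i+1}\ge2n_i,\qquad n_i^\theta\ge4^i,\qquad n_i^\theta\,\|1/\kappa_n\|_{\ell^q(n\ge n_i)}\ge4^i .
\]
Let $a_j=2^{-i}n_i^{-1/q}$ for $n_i/2\le j<n_i$, and $a_j=0$ for all other $j$. Then $a\in\ell^q$, and the $i$-th block has $\ell^s$ quasinorm $\gtrsim2^{-i}n_i^\theta\ge2^i$. So the first sequence is identically infinite. As soon as $n_i/2\ge N$, the second is $\gtrsim2^{-i}n_i^\theta/\kappa_n$ for all $n\ge n_i$, so its quasinorm is $\gtrsim2^i$.
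\end{proof}

\end{document}
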